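\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{When the Function of a Substitution Tiling is a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\biLip}{biLip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\inter}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
For a tiling $\tau$ of $\R^d$, let $f_\tau$ equal $1/|T|$ inside each tile $T$. We prove that $f_\tau$ is the Jacobian of a biLipschitz homeomorphism for every primitive substitution tiling by topological balls, in every dimension. It is enough that the interior of each tile has finitely many components. This removes the local condition from a theorem of Solomon. We also show that the statement fails for general connected tiles, for non-primitive substitutions by boxes and, when $d\ge3$, for self-affine tilings by topological balls.
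\end{abstract}

\section{Introduction}

\begin{definition}
Given a tiling $\tau$ of $\R^d$, let $f_\tau$ be the function whose value in the interior of a tile $T$ is $1/|T|$, where $|T|$ denotes volume. We call a function \emph{realizable} if it agrees a.e.\ with $\Jac(\Phi)=\det D\Phi$ for some biLipschitz homeomorphism $\Phi$ of $\R^d$.
\end{definition}

Realizability is tied to the geometry of separated nets. Burago and Kleiner \cite{BK98} and McMullen \cite{McM98} found functions, bounded between positive constants, that are not realizable, and used them to build nets that are not biLipschitz equivalent to $\Z^d$. In the other direction, if $f_\tau$ is realizable then a net with one point in each tile of $\tau$ is equivalent to $\Z^d$ \cite{BK02,McM98}. Such an equivalence is known for primitive substitution tilings of the plane \cite{S11} and for all linearly repetitive nets \cite{ACG13}; see \cite{SS26} for a survey. McMullen asked whether the function $f_\tau$ of a substitution tiling is itself realizable. This is a finer question, since a net does not see the shapes of the tiles.

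The closest earlier work is that of Solomon \cite{S13}, where tiles are homeomorphic to closed balls. His Theorem 1.2 (the main theorem there) gives a positive answer for primitive substitutions under a local condition. The condition asks that, on each basic tile, every positive function that is constant on the subtiles be, up to normalization, the Jacobian of a map fixing the boundary, with a quantitative biLipschitz bound. He verified it for $d=2$ and star-shaped tiles with piecewise differentiable boundary. Functions that are constant on lattice cubes were treated in \cite{BK02} for $d=2$, and in \cite{ACG13}, using \cite{RY96}, for all $d$.

Our main theorem needs no local condition. The terminology is explained in \S2.

\begin{thm}\label{main}
Let $\tau$ be a primitive substitution tiling of $\R^d$ in which the interior of every tile has finitely many connected components. Then there is a biLipschitz homeomorphism $\Phi:\R^d\to\R^d$ with $\Jac(\Phi)=f_\tau$ a.e.
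\end{thm}

\begin{remark}
The tiles may have fractal boundaries and may appear in infinitely many orientations, and finite local complexity is not assumed. Primitivity is used only to ensure that all types of supertiles have the same limiting density; see Theorem \ref{general}.
\end{remark}

A topological ball has connected interior, so we obtain a complete answer in the setting of \cite{S13}.

\begin{cor}
For every $d$ and every primitive substitution tiling $\tau$ of $\R^d$ by tiles homeomorphic to closed balls, $f_\tau$ is realizable.
\end{cor}

In much of tiling theory a tile is any compact set that is the closure of its interior, and one would like Theorem \ref{main} with no hypothesis on the tiles. That statement is false. Neither can one drop primitivity, or replace the inflation by a general expanding linear map.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(a)] For every $d\ge2$ there is a primitive substitution tiling $\tau$ of $\R^d$, with connected tiles, such that $f_\tau$ is not the Jacobian of any locally Lipschitz map.
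\item[(b)] For every $d\ge2$ there is a non-primitive substitution tiling $\tau$ of $\R^d$ by boxes such that $f_\tau$ is not the Jacobian of any Lipschitz map. The centers of its tiles form a net that is not biLipschitz equivalent to $\Z^d$.
\item[(c)] For every $d\ge3$ there is a primitive self-affine tiling $\tau$ of $\R^d$, with tiles homeomorphic to closed balls, such that $f_\tau$ is not the Jacobian of any locally Lipschitz map.
\end{itemize}
In all three cases the tiles are translates of the basic tiles by vectors of a lattice, so the tilings have finite local complexity.
\end{thm}

Other explicit nets that are not equivalent to a lattice appear in \cite{CN16,H26}; the one in (b) comes from a single substitution on four boxes. We do not decide whether (c) has a planar analogue, nor which tilings with infinitely many interior components have realizable $f_\tau$.

The passage from one tile to the whole space, in \S3, follows the scheme of \cite{BK02,S13}. The new step, in \S4, applies the substitution \emph{inside} a tile to build a Lipschitz vector field that vanishes on the boundary and has constant divergence near it. Moving mass along chains of growing pieces is familiar from the divergence equation on John domains \cite{ADM06}. We smooth the field by de Rham's averaging method \cite{dR55} and integrate it by Moser's method \cite{M65}. All three counterexamples come from one self-similar function, studied in \S5. The argument there adapts the idea of \cite{BK98} that a map is almost affine along a segment of almost maximal stretch.

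\section{Preliminaries and Previous Results}

A \emph{tile} is a nonempty compact subset of $\R^d$ that is the closure of its interior. A \emph{tiling} of a set is a cover of it by tiles contained in it, with pairwise disjoint interiors. Fix \emph{basic tiles} $\T_1,\dots,\T_n$, some of which may be congruent.

\begin{definition}
A \emph{substitution} $H$ with inflation constant $\xi>1$ assigns to each $\T_i$ a finite tiling $H(\T_i)$ of $\T_i$ by tiles $s(\T_j)$, where $s$ is a similarity of ratio $1/\xi$. The map $s$ and the \emph{type} $j$ are part of the data of the tile. We put $H(s(\T_j))=s(H(\T_j))$ and iterate. $H$ is \emph{primitive} if for some $k$ every $H^k(\T_i)$ contains tiles of all types.

An \emph{$m$-supertile} of type $i$ is an isometric copy of $\xi^m\T_i$ together with its partition $\xi^mH^m(\T_i)$. A \emph{substitution tiling} is a tiling of $\R^d$, each finite part of which belongs to the partition of some supertile. \emph{Self-affine tilings} are defined in the same way, with an expanding linear map $\Lambda$ in place of $\xi$ and translations in place of isometries.
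\end{definition}

The boundary of a basic tile $\T$ is a null set. Indeed, each $x\in\partial\T$ lies in a tile of $H^k(\T)$, and that tile contains an open ball of radius $c\xi^{-k}$ which misses $\partial\T$. So $\partial\T$ has no Lebesgue density points.

In \S6 we use two standard facts, for rules that involve only translations. If $H^k(\T_i)$ has a tile of type $i$ lying in $\inter\T_i$, then an increasing union of $km$-supertiles of type $i$, $m=1,2,\dots$, is a substitution tiling of $\R^d$. If $H$ is primitive, then each of its tilings contains a $1$-supertile of every type.

We write $\biLip(\varphi)$ for the larger of the Lipschitz constants of $\varphi$ and $\varphi^{-1}$. The following three lemmas are classical.

\begin{lem}\label{null}
If $F,G:R\to\R^d$ are $K$-Lipschitz on a box $R\subset\R^d$, then
\[
\Big|\int_R\big(\Jac(F)-\Jac(G)\big)\Big|\le K^{d-1}\int_{\partial R}|F-G|.
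\]
In particular, if $K$-Lipschitz maps converge uniformly and their Jacobians converge a.e.\ to $f$, then the limit map has Jacobian $f$ a.e.
\end{lem}

\begin{proof}
By extension and mollification we may assume that $F,G$ are smooth. Let $F_t=G+t(F-G)$. The cofactor matrix $\operatorname{cof}DF_t$ has divergence-free rows and norm at most $K^{d-1}$, and so
$\frac{d}{dt}\int_R\Jac(F_t)=\int_{\partial R}(F-G)\cdot(\operatorname{cof}DF_t)\nu$, with $\nu$ the outer normal. This gives the inequality. For the last claim apply it to all sub-boxes.
\end{proof}

\begin{lem}\label{deRham}
If $\Omega\subseteq\R^d$ is open and connected, $h\in C_c^\infty(\Omega)$ and $\int h=0$, then $h=\dv U$ for some $U\in C_c^\infty(\Omega;\R^d)$.
\end{lem}

This is the statement that integration identifies the compactly supported de Rham cohomology $H^d_c(\Omega)$ with $\R$; see \cite{dR55}.

Call a vector field \emph{admissible} in an open set $\Omega$ if it is Lipschitz on $\R^d$, smooth in $\Omega$, and zero outside $\Omega$. Note that a continuous field which vanishes outside $\Omega$, and is smooth with derivative bounded by $M$ in $\Omega$, is $M$-Lipschitz on $\R^d$. To see this, split a segment at its first and last points outside $\Omega$.

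\begin{lem}[Moser's method]\label{moser}
Let $\Omega$ be bounded and open, and let $\rho_0,\rho_1\in C^\infty(\Omega)$ satisfy $\rho_i\ge\mu>0$ and $|\nabla\rho_i|\le B$. Suppose that $\rho_0-\rho_1=\dv X$ in $\Omega$, with $X$ admissible. Then there is a biLipschitz homeomorphism $\varphi$ of $\R^d$, equal to the identity outside $\Omega$, such that $(\rho_1\circ\varphi)\Jac(\varphi)=\rho_0$ in $\Omega$ and
\[
\log\biLip(\varphi)\le M:=\mu^{-1}\|DX\|_\infty+\mu^{-2}B\|X\|_\infty .
\]
\end{lem}

\begin{proof}
Put $\rho_t=(1-t)\rho_0+t\rho_1$, and let $u_t=X/\rho_t$ in $\Omega$ and $u_t=0$ elsewhere. Each $u_t$ is $M$-Lipschitz, so the flow $\varphi_t$ satisfies $\biLip(\varphi_t)\le e^{Mt}$. It fixes the complement of $\Omega$ pointwise and is smooth in $\Omega$. There $\partial_t\rho_t+\dv(\rho_tu_t)=0$, so $(\rho_t\circ\varphi_t)\Jac(\varphi_t)$ does not depend on $t$. Take $\varphi=\varphi_1$.
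\end{proof}

\section{Proof of the Main Theorem}

A \emph{weight function} on a basic tile $\T$ is a function that is a positive constant in the interior of each tile of $H(\T)$. The next proposition is proved in \S4.

\begin{prop}\label{local}
Let $H$ be a substitution whose basic tiles have connected interiors. There is a constant $C$ such that the following holds. If $f$ is a weight function on a basic tile $\T$ and $\kappa=\max f/\min f$, then some biLipschitz homeomorphism $\varphi$ of $\R^d$, equal to the identity outside $\inter\T$, satisfies
\[
\Jac(\varphi)=\frac{|\T|}{\int_\T f}\,f\quad\text{a.e.\ in }\T,\qquad \biLip(\varphi)\le e^{C\kappa(\kappa-1)}.
\]
\end{prop}

For $\kappa\le\kappa_0$ the bound is at most $\kappa^{C\kappa_0^2}$. So the local condition of \cite{S13} always holds for bounded $\kappa$, which is the range used there.

Let $w=(w_1,\dots,w_n)$ be a positive vector. On a tiling or a supertile, denote by $f^w$ the function equal to $w_j$ on the tiles of type $j$. Let $a_m(i)$ be the average of $f^w$ over an $m$-supertile of type $i$. Then $a_m=P^mw$, where $P_{ij}$ is the proportion of the volume of $\T_i$ occupied by the tiles of type $j$ in $H(\T_i)$. If $H$ is primitive then $P$ is a primitive stochastic matrix, and $P^mw$ converges to a constant vector. Hence Theorem \ref{main} is the case $w_j=1/|\T_j|$ of the following result.

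\begin{thm}\label{general}
Let $H$ be a substitution, not necessarily primitive, such that each $\inter\T_i$ has finitely many components. Suppose that $a_m(i)$ tends to a limit $\alpha$ that does not depend on $i$. Then $f^w$ is realizable for every substitution tiling of $H$.
\end{thm}

\begin{proof}
We claim that there is a constant $L$ with the following property.
\begin{itemize}
\item[$(*)$] For every supertile $S$ and every component $U$ of $\inter S$, there is a homeomorphism $\phi$ of $\R^d$ with $\biLip(\phi)\le L$ and $\Jac(\phi)=f^w$ a.e.\ in $U$.
\end{itemize}

Assume first that the interiors are connected. All $a_m(i)$ lie between $\min w$ and $\max w$. Since $P\mathbf 1=\mathbf 1$ we have $P^m(w-\alpha\mathbf 1)\to0$, and by the Jordan form of $P$ the convergence is exponential. So the numbers $\kappa_k=\max a_{k-1}/\min a_{k-1}$ satisfy $\sum_k\kappa_k(\kappa_k-1)<\infty$.

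Let $S$ be an $m$-supertile of type $i$. For $0\le k\le m$ it is partitioned into $k$-supertiles. Let $F_k$ equal $a_k(j)$ on those of type $j$, so that $F_0=f^w$ and $F_m=a_m(i)$. On each $k$-supertile, $k\ge 1$, the function $F_{k-1}$ is a rescaled weight function with average $F_k$. Apply Proposition \ref{local} to each of them, and let $\varphi_k$ be the composition of the resulting maps. These act on disjoint open sets, so a.e.\ the derivative of $\varphi_k$ is that of a single factor, and likewise for the inverse. Thus $\varphi_k$ preserves every $k$-supertile, and
\[
\Jac(\varphi_k)=F_{k-1}/F_k\quad\text{a.e.\ in }S,\qquad\biLip(\varphi_k)\le e^{C\kappa_k(\kappa_k-1)}.
\]
The functions $F_{k-1}$ and $F_k$ are invariant under $\varphi_1,\dots,\varphi_{k-1}$. By the chain rule the Jacobian of $\varphi_m\circ\dots\circ\varphi_1$ telescopes to $F_0/F_m$. So $\phi=a_m(i)^{1/d}\,\varphi_m\circ\dots\circ\varphi_1$ satisfies $(*)$, with $L$ independent of $S$.

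In general, take as new basic tiles the closures $\overline U$ of the components $U$ of the sets $\inter\T_i$, and give $\overline U$ the weight $w_i$. We have $\inter\overline U=U$. Each component of the interior of a tile of $H(\T_i)$ lies in a single component $U$, and the closures of those lying in $U$ tile $\overline U$. This defines a substitution with finitely many basic tiles, all with connected interior.

To check the hypothesis on averages, let $f_m$ be the function on $\T_i$ equal to $w_j$ on the tiles of type $j$ in $H^m(\T_i)$. For fixed $k$, its average over each tile of $H^k(\T_i)$ tends to $\alpha$ as $m\to\infty$. The diameters of these tiles tend to $0$ with $k$, and the $f_m$ are uniformly bounded, so $f_m\to\alpha$ weak-$*$ in $L^\infty(\T_i)$. In particular the average of $f_m$ over $U$ tends to $\alpha$. The connected case, applied to the new substitution, now gives $(*)$.

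Finally, let $\tau$ be a substitution tiling. The tiles that meet the open ball $B(0,R)$ belong to one supertile, and the ball lies in one component of its interior. By $(*)$ there are homeomorphisms $\Phi_R$ with $\Phi_R(0)=0$, $\biLip(\Phi_R)\le L$ and $\Jac(\Phi_R)=f^w$ a.e.\ in $B(0,R)$. By the Arzel\`a--Ascoli theorem, $\Phi_R$ and $\Phi_R^{-1}$ converge locally uniformly along a sequence $R\to\infty$. The limit of $\Phi_R$ is a biLipschitz homeomorphism, and its Jacobian is $f^w$ by Lemma \ref{null}.
\end{proof}

\section{The Flux Lemma}

In this section all basic tiles have connected interiors, and $c,C$ denote positive constants that depend only on $H$.

\begin{lem}\label{flux}
Let $\T$ be a basic tile and $\Omega=\inter\T$. There are a function $g\in C_c^\infty(\Omega)$, with $g\ge0$ and $\int g=|\T|$, and a field $V$, admissible in $\Omega$, such that $\dv V=1-g$ in $\Omega$.
\end{lem}

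\begin{proof}
Write $r(x)=\operatorname{dist}(x,\R^d\smallsetminus\Omega)$. We first construct a continuous field of size $O(r)$, and then smooth it.

For each $i$ choose $b_i\in C_c^\infty(\inter\T_i)$ with $b_i\ge0$ and $\int b_i=|\T_i|$. For a tile $S=s(\T_j)$ put $b_S=b_j\circ s^{-1}$, so that $\int b_S=|S|$. By Lemma \ref{deRham} there are fields $W_i\in C_c^\infty(\inter\T_i;\R^d)$ with
\[
\dv W_i=\sum_{S\in H(\T_i)}b_S-b_i .
\]
For $S=s(\T_j)$ put $W_S=Ds\,(W_j\circ s^{-1})$, and define
\[
b^k=\sum_{S\in H^k(\T)}b_S,\qquad W^k=\sum_{S\in H^k(\T)}W_S .
\]
Then $\dv W^k=b^{k+1}-b^k$ and $|W^k|\le C\xi^{-k}$. The support of $W_S$ is at distance at least $c\xi^{-k}$ from the complement of $\inter S$, and $\inter S\subseteq\Omega$. Hence $W^k(x)=0$ when $r(x)<c\xi^{-k}$. It follows that $W=\sum_{k\ge0}W^k$ is continuous and
\begin{equation}\label{small}
|W(x)|\le Cr(x).
\end{equation}
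The nonnegative function $b^k$ has average $1$ on each tile of $H^k(\T)$, so $b^k\to1$ in $\Omega$ in the sense of distributions. Therefore $\dv W=1-b^0$ in $\Omega$, in the same sense.

Let $\delta\in C^\infty(\Omega)$ be a small multiple of the regularized distance, which exists for every proper open set \cite[Ch.~VI, \S2]{St70}. It satisfies
\[
cr\le\delta\le r/2,\qquad|\nabla\delta|\le1/2,\qquad|D^2\delta|\le C/r .
\]
Extend $\delta$ by $0$. For $|z|\le1$ the map $F_z(x)=x+\delta(x)z$ is a homeomorphism of $\R^d$ that fixes the complement of $\Omega$ and restricts to a diffeomorphism of $\Omega$. Its Jacobian and adjugate matrix there are
\[
J_z=1+z\cdot\nabla\delta\ge\tfrac12,\qquad\adj DF_z=J_zI-z\,(\nabla\delta)^{\mathsf T}.
\]
The field $V_z=(\adj DF_z)(W\circ F_z)$ satisfies $\int V_z\cdot\nabla(\zeta\circ F_z)=\int W\cdot\nabla\zeta$ for every $\zeta\in C_c^\infty(\Omega)$, by a change of variables. This means that $\dv V_z=J_z\,(1-b^0\circ F_z)$.

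Fix an even function $\eta\in C_c^\infty(B(0,1))$ with $\eta\ge0$ and $\int\eta=1$, and set
\[
V=\int V_z\,\eta(z)\,dz,\qquad g=\int J_z\,(b^0\circ F_z)\,\eta(z)\,dz .
\]
Since $\eta$ is even, $\int J_z\,\eta(z)\,dz=1$, and so $\dv V=1-g$. The function $g$ is smooth and nonnegative, and $\int g=\int b^0=|\T|$. Its support is compact in $\Omega$ because $r\circ F_z\le\frac32r$.

It remains to see that $V$ is admissible. Substituting $y=F_z(x)$ we get $V(x)=\int\Gamma(x,y)W(y)\,dy$, where
\[
\Gamma(x,y)=\delta(x)^{-d}\,\eta(z)\,\big[(1+z\cdot\nabla\delta(x))I-z\,(\nabla\delta(x))^{\mathsf T}\big],\qquad z=\frac{y-x}{\delta(x)} .
\]
This kernel is smooth and supported in $|y-x|\le\delta(x)$, and it satisfies $|\Gamma|\le C\delta(x)^{-d}$ and $|D_x\Gamma|\le C\delta(x)^{-d-1}$. On its support $|W(y)|\le C\delta(x)$, by (\ref{small}). Hence $V$ is smooth in $\Omega$, with $|V|\le Cr$ and $|DV|\le C$. Its extension by $0$ is therefore Lipschitz.
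\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We may assume that $f$ has average $1$. Let $S_1,\dots,S_N$ be the tiles of $H(\T)$, let $c_i$ be the value of $f$ on $S_i$, and put $\mu=\min c_i$. The numbers $c_i-\mu$ and $1-\mu$ all lie in $[0,\mu(\kappa-1)]$. Let $(g,V)$ be given by Lemma \ref{flux} for $\T$, and let $(g_i,V_i)$ be the corresponding rescaled pairs for the $S_i$. Define the smooth function
\[
\rho=\mu+\sum_i(c_i-\mu)g_i\ \ge\ \mu .
\]
We pass from $f$ to $\rho$ without moving the boundaries of the $S_i$, and then from $\rho$ to $1$.

The field $X_1=\sum_i(c_i-\mu)V_i$ is admissible in $\Omega_1=\bigcup_i\inter S_i$. In this open set $f$ is locally constant and $\dv X_1=f-\rho$. Lemma \ref{moser} gives a map $\varphi_1$ with $(\rho\circ\varphi_1)\Jac(\varphi_1)=f$ in $\Omega_1$.

By Lemma \ref{deRham} there are $U_i\in C_c^\infty(\inter\T;\R^d)$, independent of $f$, with $\dv U_i=g_i-\frac{|S_i|}{|\T|}g$. The field
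\[
X_2=\sum_i(c_i-\mu)U_i-(1-\mu)V
\]
is admissible in $\inter\T$. Since $\sum_i(c_i-\mu)|S_i|=(1-\mu)|\T|$, we have
\[
\dv X_2=(\rho-\mu)-(1-\mu)g-(1-\mu)(1-g)=\rho-1 .
\]
Lemma \ref{moser} gives a map $\varphi_2$ with $\Jac(\varphi_2)=\rho$ in $\inter\T$. Then $\varphi=\varphi_2\circ\varphi_1$ has Jacobian $f$ in $\Omega_1$, which has full measure in $\T$.

In both steps the densities are at least $\mu$, while $|X_j|$, $|DX_j|$ and $|\nabla\rho|$ are at most $C\mu(\kappa-1)$. So $\log\biLip(\varphi)\le C(\kappa-1)+C(\kappa-1)^2=C\kappa(\kappa-1)$.
\end{proof}

\section{The Cantor Strip Lemma}

We now define two functions $\chi_0,\chi_1$ on $Q=[0,1]^2$. A triadic square has \emph{order} $k$ if its side is $3^{-k}$. Some triadic squares will be \emph{live}, with a state $0$ or $1$, and some will be \emph{solid}, with a color $0$ or $1$. A live square of state $c$ is divided into nine squares as follows, where $[c]$ stands for a live square of state $c$ and a bare number for a solid square of that color:
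\begin{equation}\label{rule}
[c]\quad\longrightarrow\quad
\begin{array}{|c|c|c|}
\hline
{[0]}&{[1]}&{[0]}\\ \hline
0&c&1\\ \hline
{[c]}&{[c]}&{[c]}\\ \hline
\end{array}
\end{equation}
Solid squares are not divided. Start with $Q$ live of state $c$, and repeat indefinitely.

Let $\mathcal C$ be the middle-thirds Cantor set. The live squares of order $k$ fill the strips $[0,1]\times I$, where $I$ is one of the $2^k$ intervals of the $k$th stage of $\mathcal C$. The strip corresponding to a gap of $\mathcal C$ is a row of solid squares, in which both colors occur. So almost every point $x$ lies in a unique solid square, and we let $\chi_c(x)$ be its color. On a live square of state $c'$, the function $\chi_c$ is a rescaled copy of $\chi_{c'}$.

The bottom row of (\ref{rule}) keeps the state, so the state can be read from arbitrarily thin strips. Namely, for $h=3^{-k}$ with $k\ge1$ we have $h,2h\in\mathcal C$ and
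\begin{equation}\label{strip}
\int_{[0,1]\times[h,2h]}\chi_c=\frac{1+c}{3}\,h .
\end{equation}

\begin{lem}\label{cantor}
Let $d\ge2$ and $a,b\in\R$ with $b\ne0$. No Lipschitz map $\Phi:[0,1]^d\to\R^d$ satisfies $\Jac(\Phi)(x)=a+b\chi_0(x_1,x_2)$ a.e.
\end{lem}

\begin{proof}
Suppose that $\Phi$ is such a map, with Lipschitz constant $K$. Consider the segments $[x,x']\subset[0,1]^d$ that are parallel to $e_1$ and have second coordinate in $\mathcal C$. Let $L\le K$ be the supremum of their \emph{stretches} $|\Phi(x')-\Phi(x)|/|x'-x|$. Fix $h=3^{-k}$, $k\ge1$, and put $Z=\{h,2h\}\times[0,1]^{d-2}$.

Given $N\ge1$, choose such a segment with stretch greater than $L-1/N$. By continuity we may assume that the first coordinates of its endpoints are multiples of $N3^{1-j}$, for some large $j$. By the triangle inequality we may then pass to a subsegment and assume that its length is exactly $N3^{1-j}$. Its projection to $Q$ runs through a row of $N$ live squares of order $j-1$. The top thirds of these squares form a row of $3N$ live squares of order $j$, whose states repeat the word $0,1,0$.

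Multiply the latter row by a triadic cube of side $3^{-j}$ that contains the last $d-2$ coordinates of the segment. Write the resulting box as $p+3^{-j}([0,3N]\times[0,1]^{d-1})$, and let $\Psi(x)=3^j\Phi(p+3^{-j}x)$. In the new coordinates the segment is $[0,3N]\times\{q\}$, where $|q-y|\le3d$ for all $y\in[0,1]^{d-1}$. So there is a unit vector $v_N$ such that, for all these $y$,
\[
v_N\cdot\big(\Psi(3N,y)-\Psi(0,y)\big)\ge3NL-3-6dK .
\]
If $y\in Z$, then the line $t\mapsto(t,y)$ has, in the original coordinates, its second coordinate in $\mathcal C$. Along it $|\partial_1\Psi|\le L$, and hence $|\partial_1\Psi-Lv_N|^2\le2L(L-v_N\cdot\partial_1\Psi)$. Therefore
\[
\int_0^{3N}|\partial_1\Psi(t,y)-Lv_N|^2\,dt\le2L(3+6dK)\qquad(y\in Z).
\]
Average this over $y\in Z$. For some $n\in\{0,\dots,N-1\}$, the interval $3n\le t\le3n+3$ contributes at most $2L(3+6dK)/N$. Define
\[
\Psi_N(x)=\Psi(x+3ne_1)-\Psi(3ne_1),\qquad x\in[0,2]\times[0,1]^{d-1}.
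\]
By the Cauchy--Schwarz inequality, the mean of $|\Psi_N(x+e_1)-\Psi_N(x)-Lv_N|^2$ over $[0,1]\times Z$ is $O(1/N)$.

The maps $\Psi_N$ are $K$-Lipschitz and all have the same Jacobian, namely $a+b\chi_0(x_1,x_2)$ for $x_1<1$ and $a+b\chi_1(x_1-1,x_2)$ for $x_1>1$. Along a subsequence $v_N\to v$ and $\Psi_N\to G$ uniformly. By Lemma \ref{null}, $G$ has that Jacobian too. Put $F(x)=G(x+e_1)-Lv$. By the last estimate and continuity, $F=G$ on $[0,1]\times Z$.

Now consider the box $R=[0,1]\times[h,2h]\times[0,1]^{d-2}$. The maps $F$ and $G$ agree on its faces $x_2=h$ and $x_2=2h$, so $|F-G|\le Kh$ in $R$. The remaining faces have total area $2(d-1)h$. By (\ref{strip}) and Lemma \ref{null},
\[
\frac{|b|\,h}{3}=\Big|\int_R\big(\Jac(F)-\Jac(G)\big)\Big|\le2(d-1)K^dh^2 .
\]
This is false for small $h$.
\end{proof}

\section{Application: Three Counterexamples}

In this section we prove Theorem \ref{sharp}. We describe (a) and (b) for $d=2$, and (c) for $d=3$. In higher dimensions multiply all tiles by a unit cube, subdivided in the standard way (into cubes of side $1/3$, or $3^{-N}$ in (c)). The proofs do not change, since Lemma \ref{cantor} holds in every dimension.

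\begin{proof}[Proof of Theorem \ref{sharp}(a)]
For $c,i\in\{0,1\}$ let $A_c^i$ be the closure of the union of the solid squares of color $i$ in the definition of $\chi_c$. Every live square contains solid squares of both colors, so taking the closure adds exactly the points of $[0,1]\times\mathcal C$. Thus $A_c^0$ and $A_c^1$ are tiles, and together they tile $Q$.

These tiles are connected. Indeed, project $A_c^i$ onto the second coordinate. The preimage of a point of $\mathcal C$ is a segment. The preimage of a closed gap consists of two segments and at least one solid square, and each of these squares meets both segments. So every fiber lies in a connected subset, and a splitting of $A_c^i$ into two disjoint nonempty compact sets would project to such a splitting of $[0,1]$.

Take the five basic tiles $Q$ and $A_c^i$, and $\xi=3$. By (\ref{rule}), $A_c^i$ is tiled by six rescaled copies of the sets $A^i_0,A^i_1$ and by one or two squares, to which we give the type $Q$. This defines $H(A_c^i)$. To define $H(Q)$, divide $Q$ into nine squares, and split two non-central ones into copies of $A_0^0\cup A_0^1$ and of $A_1^0\cup A_1^1$. Every type produces $Q$ and $Q$ produces every type, so $H$ is primitive. The central square shows that substitution tilings exist.

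By (\ref{rule}) the areas $p_c=|A_c^1|$ satisfy $9p_c=(2p_0+p_1)+(1+c)+3p_c$. This gives $|A_0^1|=7/18$ and $|A_0^0|=11/18$. Every substitution tiling $\tau$ of $H$ contains a translate of the pair $A_0^0,A_0^1$. On the square that they fill, $f_\tau$ is a translate of $\frac{18}{11}+\big(\frac{18}7-\frac{18}{11}\big)\chi_0$, and Lemma \ref{cantor} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
The basic tiles are three unit squares $P_0,P_1,B_0$ and the rectangle $B_1=[0,1]\times[0,\frac12]$, and $\xi=3$. Each $B_i$ is divided into nine copies of itself. The square $P_c$ is divided as in (\ref{rule}): a live square of state $c'$ gets the type $P_{c'}$, a solid square of color $0$ gets the type $B_0$, and a solid square of color $1$ is split into two tiles of type $B_1$.

The square $[\frac39,\frac49]\times[\frac29,\frac39]$ has type $P_0$ in $H^2(P_0)$. So there is a substitution tiling $\tau$ that contains supertiles $t_m+9^mQ$ of type $P_0$ for all $m$. On $Q$ we have
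\begin{equation}\label{blowdown}
f_\tau(t_m+9^mx)\longrightarrow1+\chi_0(x)\quad\text{a.e.}
\end{equation}
Suppose that $\Phi$ is Lipschitz with Jacobian $f_\tau$. Then a subsequence of the maps $\Phi_m(x)=9^{-m}(\Phi(t_m+9^mx)-\Phi(t_m))$ converges uniformly on $Q$. By Lemma \ref{null} the limit has Jacobian $1+\chi_0$, contrary to Lemma \ref{cantor}.

For the net $Y$ of centers we argue as in \cite{BK98}. Suppose that there is a biLipschitz bijection $Y\to\Z^d$. Extend it to a Lipschitz map $\Phi$ of $\R^d$ and define $\Phi_m$ as above. As $Y$ is relatively dense, $|\Phi_m(x)-\Phi_m(x')|\ge c|x-x'|-C9^{-m}$ for some $c,C>0$. So a subsequence converges locally uniformly to a biLipschitz embedding $\Phi_\infty$.

Let $\nu_m$ give mass $9^{-dm}$ to each point of $9^{-m}(Y-t_m)$. These measures are locally uniformly bounded, and by (\ref{blowdown}) they converge weakly to $(1+\chi_0)\,dx$ in $\inter Q$. For $\zeta\in C_c(\Phi_\infty(\inter Q))$, the integral $\int\zeta\circ\Phi_m\,d\nu_m$ is a Riemann sum for $\int\zeta$. The functions $\zeta\circ\Phi_m$ have uniformly bounded supports and converge uniformly, so
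\[
\int_Q(\zeta\circ\Phi_\infty)(1+\chi_0)=\int\zeta .
\]
Hence $|\Jac(\Phi_\infty)|=1+\chi_0$ a.e.\ in $Q$. The Jacobian of a biLipschitz embedding of $\R^d$ has constant sign, so this again contradicts Lemma \ref{cantor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
We will separate two tiles by the graph of a continuous self-affine function $u$ whose sign is given by $\chi_0$. Let $\theta:[0,1]\to[0,1]$ be the Cantor function, and put
\[
\beta(x)=\min\{\theta(x_1),\,1-\theta(x_1),\,\theta(x_2),\,1-\theta(x_2)\},\qquad x\in Q .
\]
This function is positive in $\inter Q$ and vanishes on $\partial Q$. For a triadic square $S$ let $s_S:Q\to S$ be the homothety with positive ratio. Define $u_c:Q\to[-1,1]$ as follows. On a solid square $S$ of order $k$ in the definition of $\chi_c$, let $u_c\circ s_S=\pm2^{-k}\beta$, with the plus sign for color $1$ and the minus sign for color $0$. On $[0,1]\times\mathcal C$ let $u_c=0$. Then $u_c$ is continuous. Write $u=u_0$. Almost everywhere, $u>0$ where $\chi_0=1$ and $u<0$ where $\chi_0=0$. Also $u(x/3)=u(x)/2$.

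We claim that the functions $2^ku\circ s_S$, where $k\ge0$ and $S$ is any triadic square of order $k$, take integer values at the origin and form a finite set modulo integer constants. If $S$ is live, the function is $u_0$ or $u_1$. Otherwise $S$ lies in a solid square, and the function is $\pm2^l\beta\circ s_{S'}$ for a square $S'$ of some order $l$. On a triadic interval of order $l$, the function $2^l\theta$ is an integer, or an integer plus a rescaled copy of $\theta$. So $2^l\beta\circ s_{S'}$ is the minimum of four terms, each an integer plus one of
\[
0,\quad\theta(x_1),\quad1-\theta(x_1),\quad\theta(x_2),\quad1-\theta(x_2).
\]
These five functions take values in $[0,1]$, so only the terms with the least integer matter. Thus $2^l\beta\circ s_{S'}$ is an integer plus the minimum of some of the five functions, which proves the claim.

Let $\mathcal U$ be the finite set of the functions $2^k\big(u\circ s_S-u(s_S(0))\big)$. It contains $u$, and its members are continuous and bounded by $1$ in absolute value. Fix $N\ge3$ with $9^N>\#\mathcal U$. For $v\in\mathcal U$ and a square $S$ of order $N$ we have
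\begin{equation}\label{closed}
2^Nv\circ s_S=n+v',\qquad v'\in\mathcal U,\quad n\in\Z,\quad|n|\le2^N .
\end{equation}
Take $\Lambda=\operatorname{diag}(3^N,3^N,2^N)$. The basic tiles are the unit cube and, for $v\in\mathcal U$,
\[
D_v^-=\{(x,z)\in Q\times\R:-2\le z\le v(x)\},\qquad
D_v^+=\{(x,z)\in Q\times\R:v(x)\le z\le5\}.
\]
All of them are homeomorphic to closed balls.

By (\ref{closed}), the part of $\Lambda D_v^-$ over a unit lattice square is an integer translate of some $D^-_{v'}$ standing on $n-2+2^{N+1}\ge1$ unit cubes. The corresponding part of $\Lambda D_v^+$ is an integer translate of $D^+_{v'}$ lying under $5\cdot2^N-n-5\ge1$ unit cubes. The image of the unit cube consists of $9^N$ columns of height $2^N>7$. For each $v\in\mathcal U$, place the box $D_v^-\cup D_v^+$ at the bottom of a non-central column of its own, and fill the rest with unit cubes. This defines a self-affine substitution. As in (a), it is primitive, it has tilings, and each tiling $\tau$ contains a translate of the pair $D_u^-,D_u^+$. We may assume that it contains the pair itself.

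Put $\alpha_\pm=1/|D_u^\pm|$. These differ, because $|D_u^-|\le3<4\le|D_u^+|$. For $(x,z)\in Q\times[0,1]$, the point $3^{-k}(x,z)$ lies in $D_u^-$ exactly when $(2/3)^kz\le u(x)$. Therefore
\[
f_\tau\big(3^{-k}(x,z)\big)\longrightarrow\alpha_++(\alpha_--\alpha_+)\chi_0(x)\quad\text{a.e.}
\]
If a locally Lipschitz map $\Phi$ had Jacobian $f_\tau$, then a subsequence of the maps $3^k(\Phi(3^{-k}\,\cdot\,)-\Phi(0))$ would converge uniformly on $[0,1]^3$. By Lemma \ref{null} the limit would be a Lipschitz map of the kind excluded by Lemma \ref{cantor}.
\end{proof}

\begin{thebibliography}{McM98}

\bibitem[ADM06]{ADM06} G. Acosta, R. G. Dur\'an, M. A. Muschietti, \emph{Solutions of the divergence operator on John domains}, Adv. Math. 206 (2006), 373--401.

\bibitem[ACG13]{ACG13} J. Aliste-Prieto, D. Coronel, J.-M. Gambaudo, \emph{Linearly repetitive Delone sets are rectifiable}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 275--290.

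\bibitem[BK98]{BK98} D. Burago, B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998), 273--282.

\bibitem[BK02]{BK02} D. Burago, B. Kleiner, \emph{Rectifying separated nets}, Geom. Funct. Anal. 12 (2002), 80--92.

\bibitem[CN16]{CN16} M. I. Cortez, A. Navas, \emph{Some examples of repetitive, nonrectifiable Delone sets}, Geom. Topol. 20 (2016), 1909--1939.

\bibitem[dR55]{dR55} G. de Rham, \emph{Vari\'et\'es diff\'erentiables}, Hermann, Paris, 1955.

\bibitem[H26]{H26} A. Haynes, \emph{A cut-and-project set which is not bi-Lipschitz equivalent to a lattice}, arXiv:2610.27640.

\bibitem[McM98]{McM98} C. T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. 8 (1998), 304--314.

\bibitem[M65]{M65} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem[RY96]{RY96} T. Rivi\`ere, D. Ye, \emph{Resolutions of the prescribed volume form equation}, NoDEA Nonlinear Differential Equations Appl. 3 (1996), 323--369.

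\bibitem[SS26]{SS26} Y. Smilansky, Y. Solomon, \emph{BiLipschitz and bounded displacement equivalence of Delone sets}, arXiv:2609.01763.

\bibitem[S11]{S11} Y. Solomon, \emph{Substitution tilings and separated nets with similarities to the integer lattice}, Israel J. Math. 181 (2011), 445--460.

\bibitem[S13]{S13} Y. Solomon, \emph{Functions of substitution tilings as a Jacobian}, Proc. Amer. Math. Soc. 141 (2013); arXiv:1005.1375.

\bibitem[St70]{St70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
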